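\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ul}{\underline}
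\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Martingale Proof of the Local Laws for Separable Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the anisotropic and averaged local laws of Wang and Qin \cite{WQ} for $\mathcal Q=A^{1/2}XBX^*A^{1/2}$. Here $A$ and $B$ need not be diagonal, and the entries of $X$ may have any third moment. We realize each entry as the endpoint of an explicit jump martingale whose predictable quadratic variation is exactly $t/n$. The local laws then follow from the method of characteristics, as they would for Gaussian entries. The proof needs no cumulant expansion, no Green's function comparison, and no stability lemma for approximate solutions of the self-consistent equation. It also removes the support parameter from the averaged law.
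\end{abstract}

\section{Introduction}

A data matrix with $p$ rows and $n$ columns is often correlated in both directions, for instance across sensors and across time. The simplest model of this situation is $Y=A^{1/2}XB^{1/2}$, where $X$ has independent entries and $A,B$ are deterministic covariance matrices. When $p$ and $n$ are comparable, the global spectrum of the separable covariance matrix $\mathcal Q=YY^*$ is described by a pair of self-consistent equations \cite{Zhang,PS,CH}. Finer questions, such as those about edge fluctuations and principal components \cite{Yang,DY}, require a local law. This is an estimate on the resolvent at spectral scales just above $n^{-1}$.

Knowles and Yin \cite{KY} proved the anisotropic local law for $B=I$, and diagonal $A,B$ fall within the theory of random Gram matrices \cite{AEK}. Yang \cite{Yang} obtained the optimal law for general $A,B$ when $\E x_{11}^3=0$. Wang and Qin \cite{WQ} removed this condition by the method of \cite{HKR}. Their proof rests on three high-moment cumulant expansions: one anisotropic, one averaged, and one for an auxiliary matrix that is estimated by a self-improving iteration. These are followed by a net argument, a stability lemma from \cite{Yang}, and an induction over spectral scales. The recent dynamical proofs \cite{MM,MYZ} concern matrices with independent columns, so they do not cover non-diagonal $B$.

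We give a simpler proof of the local law of \cite{WQ}, at full strength. It rests on two observations. First, every bounded law with mean $0$ and variance $1$ is the terminal law of an explicit martingale whose predictable quadratic variation is \emph{deterministic} and equal to $t$ (Lemma \ref{lem:embed}). If the entries of $X$ run along such martingales, the leading drift of the resolvent is the same as for Brownian motion. Second, the rest of the drift, including the whole effect of the third moment, is bounded by a single application of the Cauchy--Schwarz inequality (Lemma \ref{lem:dynkin}). Gr\"onwall's inequality then finishes the proof. Apart from the basic description of the limiting law, the only results we quote are two Bernstein inequalities. We do not revisit the application to outliers in \cite{WQ}.

The method of characteristics goes back to Pastur \cite{Pastur}, and its combination with stopping times and Gr\"onwall's inequality is by now standard; see for example \cite{HL}. Three earlier works are closest to ours. Von Soosten and Warzel \cite{vSW} had the idea of embedding non-Gaussian entries in a martingale. They proved the weak semicircle law in the bulk for entries with a density. Henheik and Knowles \cite{HK} used a jump process and a matrix-valued characteristic to avoid the comparison step for Erd\H{o}s--R\'enyi graphs. Ma, Yu and Zhou \cite{MYZ} adapted this to the resampling of independent columns, along an interpolation that starts at the deterministic equivalent. For a symmetric two-point law, the process of Lemma \ref{lem:embed} is the parabolic Az\'ema martingale \cite{Emery}. We have not found the construction for general laws in the literature.

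\medskip

Section \ref{sec:model} sets up the model and states the local law, Theorem \ref{thm:main}. Section \ref{sec:stoch} constructs the flow and carries out the stochastic step. Section \ref{sec:det} carries out the deterministic step and concludes the proof.

\section{Model and Main Results}\label{sec:model}

\subsection{Separable covariance matrices}

Let $A$ ($p\times p$) and $B$ ($n\times n$) be deterministic, real, non-negative definite matrices. Denote their eigenvalues by $\sigma_i^a$ and $\sigma_\mu^b$, and their empirical spectral distributions by $\pi_A$ and $\pi_B$. For a $p\times n$ random matrix $X=(x_{i\mu})$, put $Y:=A^{1/2}XB^{1/2}$, $\mathcal Q_1:=YY^*$ and $\mathcal Q_2:=Y^*Y$. The relation $\prec$ is recalled in Section \ref{sec:notation}.

\begin{assumption}\label{ass:basic}
For some constants $\tau\in(0,1)$ and $C_4>0$, the entries of $X$ are real and independent, with
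\[
\E x_{i\mu}=0,\qquad \E x_{i\mu}^2=n^{-1},\qquad \E x_{i\mu}^4\le C_4n^{-2},\qquad \max_{i,\mu}|x_{i\mu}|\prec q,
\]
where $q\in[n^{-1/2},n^{-\tau}]$ is deterministic. Moreover,
\[
\tau\le p/n\le\tau^{-1},\qquad \|A\|,\|B\|\le\tau^{-1},\qquad \pi_A([0,\tau]),\ \pi_B([0,\tau])\le1-\tau .
\]
\end{assumption}

\subsection{Resolvents and limiting law}

For $z=E+\ii\eta\in\C_+$, let $w:=z^{1/2}\in\C_+$ and
\[
\cH:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G(z):=(w\cH-z)^{-1}.
\]
The diagonal blocks of $G$ are $\mathcal G_\alpha=(\mathcal Q_\alpha-z)^{-1}$, $\alpha=1,2$. Set $m:=p^{-1}\Tr\mathcal G_1$, $m_1:=n^{-1}\Tr A\mathcal G_1$ and $m_2:=n^{-1}\Tr B\mathcal G_2$. The deterministic counterpart of $G$ is
\[
\Pi:=\diag(\Pi_1,\Pi_2),\qquad \Pi_1:=-z^{-1}(1+m_{2c}A)^{-1},\qquad \Pi_2:=-z^{-1}(1+m_{1c}B)^{-1},
\]
where $(m_{1c},m_{2c})\in\C_+^2$ solves
\begin{equation}\label{eq:sce}
m_{1c}=n^{-1}\Tr A\Pi_1,\qquad m_{2c}=n^{-1}\Tr B\Pi_2 .
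\end{equation}
We put $m_c:=p^{-1}\Tr\Pi_1$ and use the following standard facts \cite{Zhang,CH}. The solution of \eqref{eq:sce} exists and is unique. The functions $m_c,m_{1c},m_{2c}$ are Stieltjes transforms of finite measures on $[0,\infty)$, whose supports have a common right endpoint $\lambda_+=O(1)$. Thus
\begin{equation}\label{eq:stieltjes}
m_{\alpha c}(z)=\int_{[0,\lambda_+]}\frac{\pi_{\alpha c}(\dd x)}{x-z},
\end{equation}
and this integral also converges at $z=\lambda_+$. Letting $\eta\to\infty$ in \eqref{eq:sce} shows that $\pi_{1c}$ and $\pi_{2c}$ have masses $n^{-1}\Tr A$ and $n^{-1}\Tr B$.

\begin{assumption}\label{ass:edge}
We have $1+m_{1c}(\lambda_+)\|B\|\ge\tau$ and $1+m_{2c}(\lambda_+)\|A\|\ge\tau$.
\end{assumption}

\subsection{Notations}\label{sec:notation}

Throughout, $n$ is large. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Put $\ell:=\log n$. We write $a\lessapprox b$ if $|a|\le\ell^Cb$ holds surely, for some constant $C$. An event holds \emph{with high probability} if its complement has probability $O(n^{-D})$ for every $D$. We write $a\prec b$ if $|a|\le n^\delta b$ with high probability for every fixed $\delta>0$. All these relations are uniform in the parameters that are not fixed.

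For a matrix $\Lambda$ of size $p+n$, we write $\Lambda_{\xx\yy}:=\xx^*\Lambda\yy$, $\Im\Lambda:=(\Lambda-\Lambda^*)/2\ii$ and $\ul\Lambda:=n^{-1}\Tr\Lambda$. We also set
\[
\sA:=\diag(A,0),\qquad \sB:=\diag(0,B),\qquad \sD:=(\sA+\sB)^{1/2},\qquad
\cS(\Lambda):=\ul{\sB\Lambda}\,\sA+\ul{\sA\Lambda}\,\sB .
\]
The first $p$ columns of $\sD$ are called $\ba_i$ and the last $n$ are called $\bb_\mu$. Thus $\sA=\sum_i\ba_i\ba_i^T$ and $\sB=\sum_\mu\bb_\mu\bb_\mu^T$.

\subsection{Main result: local law}

Define
\[
S(c_0,C_0,\epsilon):=\{z:\lambda_+-c_0\le E\le C_0\lambda_+,\ n^{-1+\epsilon}\le\eta\le C_0\},\qquad
\rho:=\Im m_{2c}(z),\qquad \Psi:=\sqrt{\frac{\rho}{n\eta}}+\frac1{n\eta}.
\]

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:basic} and \ref{ass:edge} hold. Fix $C_0>1$, a small enough $c_0>0$, and any $\epsilon>0$. The following bounds are uniform in $z\in S(c_0,C_0,\epsilon)$, in deterministic unit vectors $\uu,\vv\in\C^{p+n}$, and in deterministic matrices $\Gamma$ with $\|\Gamma\|\lesssim1$.
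\begin{itemize}
\item[(1)] {\bf Anisotropic local law}: $|(G-\Pi)_{\uu\vv}|\prec q+\Psi$.
\item[(2)] {\bf Averaged local law}: $|\ul{\Gamma(G-\Pi)}|\prec(n\eta)^{-1}$. In particular,
\[
|m_1-m_{1c}|+|m_2-m_{2c}|+|m-m_c|\prec\frac1{n\eta}.
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.13]{WQ}. There the entries are identically distributed, and the last bound has the additional term $q\wedge(q^2/\sqrt{|E-\lambda_+|+\eta})$.

It is convenient to work with $wG=(\cH-w)^{-1}$ and $M:=w\Pi$. In these terms \eqref{eq:sce} reads
\begin{equation}\label{eq:M}
M=-(w+\cS(M))^{-1},\qquad \cS(M)=g_2\sA+g_1\sB,\qquad g_\alpha:=wm_{\alpha c}.
\end{equation}
Put $\rho_\alpha:=\Im g_\alpha$ and $K:=\Im\cS(M)=\rho_2\sA+\rho_1\sB$. We need only the following information on $M$.

\begin{lemma}\label{lem:M}
If $c_0$ is small enough, then for $\lambda_+-c_0\le E\le C_0\lambda_+$ and $0<\eta\le C_0$ we have $|w|\sim1$, $\Im w\sim\eta$, and
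\begin{equation}\label{eq:Mbounds}
\|M\|\lesssim1,\qquad \|\Im M\|\lesssim\rho,\qquad \eta\lesssim\rho\lesssim1,\qquad \rho_\alpha\sim\Im m_{\alpha c}\sim\rho .
\end{equation}
\end{lemma}

These deterministic bounds also follow from \cite[Lemma 3.4]{Yang}. We prove them in Section \ref{sec:prelim} to keep the paper self-contained. The proof of Theorem \ref{thm:main} has two steps.

\medskip
\noindent(A) \emph{The stochastic step.} We join $M$ to $wG$ by a resolvent flow $R_t$. Up to a stopping time, we show that $\dd R_t=R_t\cS(R_t-M)R_t\,\dd t$ plus a small error (Theorem \ref{thm:flow}).

\medskip
\noindent(B) \emph{The deterministic step.} We integrate this equation with Gr\"onwall's inequality, and find that the flow is not stopped before it reaches $wG$.

\section{The Stochastic Step}\label{sec:stoch}

In this section we assume that $|x_{i\mu}|\le q$ surely. The reduction to this case is made in Section \ref{sec:proof}.

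\subsection{Main tools}

We quote two inequalities. The first is the Bernstein--Freedman inequality \cite[Lemma 2.1]{vdG}. Let $N$ be a real c\`adl\`ag martingale started at $0$, with jumps at most $b$ in absolute value and predictable quadratic variation $\langle N\rangle\le v$. Then $\PP(\sup_t|N_t|\ge y)\le2\exp(-y^2/(2v+2by))$. In particular,
\begin{equation}\label{eq:freedman}
\sup_t|N_t|\prec\sqrt v+b .
\end{equation}
For complex $N$ we put $\langle N\rangle:=\langle\Re N\rangle+\langle\Im N\rangle$. The second is the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, which for $X$ states that
\begin{equation}\label{eq:bernstein}
\PP(\|X\|\ge y)\le(p+n)\exp\Big(-\frac{y^2/2}{\max(1,p/n)+qy/3}\Big).
\end{equation}

Our main tool is the following embedding.

\begin{lemma}\label{lem:embed}
Let $\nu$ be a law on $[-L,L]$ with mean $0$, variance $1$ and fourth moment at most $C_4$. Let $t_0\in(0,1)$. There is a martingale $(\xi_t)_{t_0\le t\le1}$ in $[-L,L]$, smooth between finitely many jumps, such that $\xi_1$ has law $\nu$ and $\E\xi_t^2=t$. Its generator is
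\begin{equation}\label{eq:gen}
f\longmapsto\int\big[f(\xi+h)-f(\xi)-hf'(\xi)\big]J(t,\xi;\dd h),
\end{equation}
where the jump measure $J$ lives on $[-2L,2L]$, has mass at most $1/t_0$, and satisfies
\[
\int h^2J(t,\xi;\dd h)=1,\qquad \int h^4J(t,\xi;\dd h)\le8\Big(\xi^2+\frac{C_4}t\Big).
\]
\end{lemma}

\begin{proof}
For real $y$, let $\beta=\beta_t(y)$ be the unique positive root of
\begin{equation}\label{eq:root}
y^2\beta^2+(1-y^2)\beta=t .
\end{equation}
The left side is at most $t$ at $\beta=t$, and equals $1$ at $\beta=1$. Hence $t\le\beta_t\le1$, and $\beta_1=1$. Differentiating \eqref{eq:root} in $t$ and multiplying by $\beta$ gives
\[
\lambda_t(y):=\frac{\partial_t\beta}{\beta}=\frac1{t+\beta^2y^2}\le\frac1{t_0}.
\]
Define the probability measure $\omega_t(\dd y):=c_t\,\nu(\dd y)/\beta_t(y)$, where $c_t\in[t,1]$ is the normalizing constant. Since its total mass is constant,
\[
\partial_t\omega_t=-\lambda_t\omega_t+\Big(\int\lambda_t\,\dd\omega_t\Big)\omega_t .
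\]
Let $y_t$ be the jump process that starts with law $\omega_{t_0}$ and, at rate $\lambda_t(y_t)$, is replaced by an independent sample from $\omega_t$. The last display says that $\omega_t$ solves the forward equation of $y_t$. That equation is linear with bounded rates, so its solution is unique, and $y_t$ has law $\omega_t$.

Put $\xi_t:=\beta_t(y_t)y_t$ and call its law $\nu_t$. Then $\nu_1=\nu$. By \eqref{eq:root} we have $\beta^2y^2-t=\beta(y^2-1)$, so
\[
\E\xi_t=c_t\int y\,\dd\nu=0,\qquad \E\xi_t^2-t=c_t\int(y^2-1)\,\dd\nu=0,\qquad \E\xi_t^4=c_t\int\beta_t^3y^4\,\dd\nu\le C_4 .
\]
Between jumps, $\dot\xi=\xi/(t+\xi^2)$. At rate $1/(t+\xi^2)$, the value $\xi$ is replaced by an independent sample $\xi'$ from $\nu_t$. So $J(t,\xi;\cdot)$ is $(t+\xi^2)^{-1}$ times the law of $\xi'-\xi$. We have
\[
\E(\xi'-\xi)=-\xi,\qquad \E(\xi'-\xi)^2=t+\xi^2,\qquad \E(\xi'-\xi)^4\le8(\xi^4+C_4).
\]
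The first identity gives $\dot\xi=-\int h\,J$. This yields \eqref{eq:gen} and the martingale property. The other two relations give the moments of $J$.
\end{proof}

\subsection{The resolvent flow}

Set $t_0:=\exp(-\ell^2)$. Apply Lemma \ref{lem:embed} to $\sqrt n\,x_e$, independently for each $e=(i,\mu)$, and divide by $\sqrt n$. This gives a matrix martingale $X_t=(x_e(t))$ such that $X_1$ has the law of $X$. The jump measure $J_e$ of $x_e(t)$ lives on $[-2q,2q]$ and satisfies
\begin{equation}\label{eq:J}
\int h^2J_e(\dd h)=\frac1n,\qquad \int h^4J_e(\dd h)\le\frac8n\Big(x_e(t)^2+\frac{C_4}{nt}\Big).
\end{equation}
The process $(\|X_t\|-\ell/2)_+$ is a submartingale bounded by $O(n)$. By \eqref{eq:bernstein}, it vanishes at $t=1$ with high probability. Doob's inequality therefore gives
\begin{equation}\label{eq:norm}
\sup_t\|X_t\|<\ell\quad\text{with high probability.}
\end{equation}

Fix $z\in S(c_0,C_0,\epsilon)$ and define
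\[
\cH_t:=\sD\begin{pmatrix}0&X_t\\X_t^T&0\end{pmatrix}\sD=\sum_{i,\mu}x_{i\mu}(t)(\ba_i\bb_\mu^T+\bb_\mu\ba_i^T),\qquad
R_t:=\big(\cH_t-w-(1-t)\cS(M)\big)^{-1}.
\]
Then $R_t=R_t^T$ and $\|R_t\|\le1/\Im w\lesssim n$, and $R_1$ has the law of $wG$. By \eqref{eq:M},
\[
R_{t_0}-M=-R_{t_0}(\cH_{t_0}+t_0\cS(M))M .
\]
Since $\E\|X_{t_0}\|_\HS^2=pt_0$, Markov's inequality gives
\begin{equation}\label{eq:start}
\|R_{t_0}-M\|\prec n^{-5}.
\end{equation}

We measure the remaining time by $s_t$ and the averaged error by $\theta_t$, where
\[
s_t:=1-t+\frac{\Im w}{\|K\|},\qquad
\theta_t:=\max\bigg\{\frac{|\ul{\sA(R_t-M)}|}{\rho_1},\ \frac{|\ul{\sB(R_t-M)}|}{\rho_2}\bigg\}.
\]
Lemma \ref{lem:M} gives $n^{-1}\lesssim\eta/\rho\sim s_1\le s_t\lesssim1$. As $t+s_t\ge1$,
\begin{equation}\label{eq:log}
\int_{t_0}^1\frac{\dd t}{ts_t}\le\int_{t_0}^1\Big(\frac1t+\frac1{s_t}\Big)\dd t\lesssim\ell^2 .
\end{equation}
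Fix real unit vectors $\uu,\vv$, and let $\cV$ consist of $\uu$, $\vv$ and all the $\ba_i$ and $\bb_\mu$. Let $T$ be the first time at which one of the inequalities
\begin{equation}\label{eq:stop}
\|X_t\|<\ell,\qquad \theta_t<\ell^{-1},\qquad |(R_t-M)_{\xx\yy}|<1,\qquad |\Im(R_t-M)_{\xx\yy}|<\rho\qquad(\xx,\yy\in\cV)
\end{equation}
fails, with $T:=1$ if there is no such time. For $t<T$ and $\xx,\yy\in\cV$ we thus have
\begin{equation}\label{eq:apriori}
|(R_t)_{\xx\yy}|\lesssim1,\qquad |\Im(R_t)_{\xx\yy}|\lesssim\rho .
\end{equation}
Every bound that holds for $t<T$ also holds for the left limit at $T$, so it also controls a jump at $T$.

\begin{theorem}\label{thm:flow}
Let $\cE_t:=R_t-M-\int_{t_0}^tR_r\cS(R_r-M)R_r\,\dd r$. For $\xx,\yy\in\cV$ and deterministic $\Gamma$ with $\|\Gamma\|\lesssim1$,
\[
|(\cE_T)_{\xx\yy}|\prec q+\Psi,\qquad |\Im(\cE_T)_{\xx\yy}|\prec q\rho+\Psi,\qquad \sup_{t\le T}s_t\,|\ul{\Gamma\cE_t}|\prec\frac1{n\rho}.
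\]
\end{theorem}

We prepare the proof with two lemmas, and often drop the subscript $t$. The first lemma collects consequences of Ward's identity.

\begin{lemma}\label{lem:ward}
For $t<T$ and $\xx,\yy\in\cV$,
\begin{gather}
\big|(R\,\cS(R-M)R)_{\xx\yy}\big|\le\frac\theta s\sqrt{\Im R_{\xx\xx}\,\Im R_{\yy\yy}},\label{eq:drift}\\
\|R\xx\|^2\lessapprox\frac1s,\qquad \|R\sD\|_\HS^2\lessapprox\frac ns,\qquad \|R\sD\|\lessapprox\frac1{\rho s}.\label{eq:ward}
\end{gather}
\end{lemma}

\begin{proof}
Ward's identity reads $\Im R=R^*(\Im w+(1-t)K)R\ge sR^*KR$. Hence, for every $\xx\in\C^{p+n}$,
\begin{equation}\label{eq:ward0}
\|K^{1/2}R\xx\|^2\le\Im R_{\xx\xx}/s .
\end{equation}
By the definition of $\theta$, we have $\cS(R-M)=K^{1/2}\Theta K^{1/2}$ for a diagonal matrix $\Theta$ of norm $\theta$. Since $R=R^T$, this gives \eqref{eq:drift}.

Applying \eqref{eq:ward0} to vectors $K^{1/2}\yy$ gives $\|K^{1/2}RK^{1/2}\|\le1/s$. Now $K^{1/2}=\diag(\sqrt{\rho_2}\,I_p,\sqrt{\rho_1}\,I_n)\sD$, so $\|\sD R\sD\|\lesssim(\rho s)^{-1}$. Likewise, \eqref{eq:ward0} and \eqref{eq:apriori} give $\|\sD R\xx\|^2\lesssim1/s$ for $\xx\in\cV$. To remove the left factor $\sD$, we use the identity $wR=-1+(\cH_t-(1-t)\cS(M))R$. It shows that
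\[
\|R\xx\|\lesssim\|\xx\|+\ell\,\|\sD R\xx\|\qquad\text{for every }\xx\in\C^{p+n}.
\]
This proves the first and third bounds in \eqref{eq:ward}. The second is the first summed over the columns of $\sD$.
\end{proof}

The second lemma treats anisotropic and averaged quantities together.

\begin{lemma}\label{lem:dynkin}
Let $\Gamma=\Gamma^T$ be deterministic and put $P_t:=R_t\Gamma R_t$. Suppose that $\phi_t$ is deterministic and non-decreasing, and that
\begin{equation}\label{eq:phi}
\|\sD P_t\sD\|_\HS\lessapprox\phi_t\sqrt{n/s_t}\qquad\text{for }t<T .
\end{equation}
Then there is a martingale $N$, started at $0$ and with the same jumps as $\Tr\Gamma R_{t\wedge T}$, such that
\[
\big|\Tr\Gamma(\cE_{t\wedge T}-\cE_{t_0})-N_t\big|\lessapprox\phi_t,\qquad \langle N\rangle_t\lessapprox\phi_t^2 .
\]
A jump of $N$ at time $t\le T$ has size $O(q\max_{\xx,\yy\in\cV}|(P_{t-})_{\xx\yy}|)$.
\end{lemma}

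\begin{proof}
Let $t<T$ and $e=(i,\mu)$, and write $\ba=\ba_i$, $\bb=\bb_\mu$. Adding $h\in[-2q,2q]$ to $x_e$ adds $h(\ba\bb^T+\bb\ba^T)$ to $R^{-1}$. By Woodbury's identity, $\Tr\Gamma R$ changes by
\begin{equation}\label{eq:wood}
F_e(h)=\frac{-2h(1+hR_{\ba\bb})P_{\ba\bb}+h^2(P_{\ba\ba}R_{\bb\bb}+P_{\bb\bb}R_{\ba\ba})}{(1+hR_{\ba\bb})^2-h^2R_{\ba\ba}R_{\bb\bb}} .
\end{equation}
For a matrix $\Lambda$, put $[\Lambda]_{e,h}:=|h\Lambda_{\ba\bb}|+h^2(|\Lambda_{\ba\ba}|+|\Lambda_{\bb\bb}|)$. By \eqref{eq:apriori}, $[R]_{e,h}\lesssim q$, and both $1+hR_{\ba\bb}$ and the denominator equal $1+O([R]_{e,h})$. Therefore
\begin{equation}\label{eq:expand}
|F_e(h)|\lesssim[P]_{e,h},\qquad
F_e(h)-hF_e'(0)=h^2(P_{\ba\ba}R_{\bb\bb}+P_{\bb\bb}R_{\ba\ba})+O\big([P]_{e,h}[R]_{e,h}\big).
\end{equation}
The first bound gives the size of the jumps.

The rows and columns of $X_t$ have norm at most $\ell$. So by \eqref{eq:J}, the sum of $\int h^4J_e$ along any row or column is $\lessapprox(nt)^{-1}$. The numbers $\Lambda_{\ba\bb},\Lambda_{\ba\ba},\Lambda_{\bb\bb}$ are entries of $\sD\Lambda\sD$. Hence, for every $\Lambda$,
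\begin{equation}\label{eq:square}
\sum_e\int[\Lambda]_{e,h}^2\,J_e(\dd h)\lessapprox\frac1{nt}\|\sD\Lambda\sD\|_\HS^2 .
\end{equation}

We now apply Dynkin's formula, noting that almost surely no two entries jump together. The explicit time dependence of $R$ contributes $-\Tr P\cS(M)$. Thus, up to time $T$,
\[
\dd\Tr\Gamma R=\Big(-\Tr P\cS(M)+\sum_e\int\big[F_e(h)-hF_e'(0)\big]J_e(\dd h)\Big)\dd t+\dd N,\qquad
\frac{\dd\langle N\rangle}{\dd t}=\sum_e\int|F_e|^2\,\dd J_e ,
\]
where $N$ is a martingale, which we stop at $T$. Since $\int h^2J_e=1/n$ \emph{exactly}, the main term in \eqref{eq:expand} sums to $\Tr P\cS(R)$. Together with $-\Tr P\cS(M)$ it gives $\Tr\Gamma R\,\cS(R-M)R$, which is the term subtracted in $\cE$. By the Cauchy--Schwarz inequality, \eqref{eq:square}, \eqref{eq:phi} and \eqref{eq:ward}, the remaining drift is bounded by
\[
\sum_e\int[P]_{e,h}[R]_{e,h}\,J_e(\dd h)\lessapprox\frac1{nt}\|\sD P\sD\|_\HS\|\sD R\sD\|_\HS\lessapprox\frac{\phi_t}{ts_t}.
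\]
In the same way, $\dd\langle N\rangle/\dd t\lessapprox\phi_t^2/(ts_t)$. Integrating both bounds with \eqref{eq:log} proves the lemma.
\end{proof}

\subsection{Anisotropic estimation}

We prove the first two bounds of Theorem \ref{thm:flow}. Take $\Gamma=\frac12(\xx\yy^T+\yy\xx^T)$, so that $\Tr\Gamma\cE=\cE_{\xx\yy}$. By \eqref{eq:ward}, $\|\sD P\sD\|_\HS\lesssim\|R\xx\|\|R\yy\|\lessapprox1/s$. So \eqref{eq:phi} holds with $\phi_t=(ns_t)^{-1/2}\lesssim\Psi$.

By \eqref{eq:apriori}, the jumps of $N$ are $O(q)$. The jumps of $\Im N$ are even $O(q\rho)$. Indeed, for fixed $h$, formula \eqref{eq:wood} expresses $F_e(h)/h$ as a rational function, with real coefficients, of the entries of $R$ indexed by $\xx,\yy,\ba,\bb$. Its gradient is $O(1)$ where these entries are $O(1)$. It takes a real value at their real parts, and their imaginary parts are $O(\rho)$ by \eqref{eq:apriori}.

Now \eqref{eq:freedman} gives $|N_1|\prec q+\Psi$ and $|\Im N_1|\prec q\rho+\Psi$. Lemma \ref{lem:dynkin} and \eqref{eq:start} yield the two bounds.

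\subsection{Averaged estimation}

We prove the last bound of Theorem \ref{thm:flow}. Since $\cE=\cE^T$, we may assume $\Gamma=\Gamma^T$. We apply Lemma \ref{lem:dynkin} to $\Gamma/n$. By \eqref{eq:ward},
\[
\|\sD P\sD\|_\HS\lesssim\frac1n\|R\sD\|\,\|R\sD\|_\HS\lessapprox\frac1{n\rho s}\sqrt{\frac ns},\qquad
\max_{\xx,\yy\in\cV}|P_{\xx\yy}|\lessapprox\frac1{ns}.
\]
So \eqref{eq:phi} holds with $\phi_t=(n\rho s_t)^{-1}$, and the jumps of $N$ up to time $t$ are $\lessapprox\phi_t$. For each deterministic $t'$, \eqref{eq:freedman} gives $\sup_{t\le t'}|N_t|\prec\phi_{t'}$. Take a union bound over $t'\in[t_0,1]\cap n^{-1}\mathbb Z$. Since $s_1\gtrsim n^{-1}$, the function $\phi$ changes by a bounded factor over any time interval of length $n^{-1}$. Hence $\sup_t|N_t|/\phi_t\prec1$. Lemma \ref{lem:dynkin} and \eqref{eq:start} complete the proof of Theorem \ref{thm:flow}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:det}

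\subsection{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Lemma \ref{lem:M}]
By Assumption \ref{ass:basic}, the quantities $\ul\sA,\ul{\sA^2},\ul\sB,\ul{\sB^2}$ are all of order one. By \eqref{eq:stieltjes} and Assumption \ref{ass:edge}, $\ul\sB/\lambda_+\le|m_{2c}(\lambda_+)|\le1/\|A\|$, so $\lambda_+\sim1$. For $c_0\le\lambda_+/2$ we therefore have $|w|\sim\Re w\sim1$ and $\Im w\sim\eta$. Also, by \eqref{eq:stieltjes},
\[
\rho_\alpha=\Im w\int\frac{x+|z|}{|x-z|^2}\,\pi_{\alpha c}(\dd x)\sim\Im m_{\alpha c}\gtrsim\eta .
\]
Suppose that $\|M\|\lesssim1$ at some point $z$. Then $|g_\alpha|\lesssim1$, so $\|M^{-1}\|\lesssim1$ as well. By \eqref{eq:M},
\begin{equation}\label{eq:ImM}
\Im M=(\Im w+K)M^*M .
\end{equation}
Taking traces against $\sA$ and $\sB$ gives $\rho_1\sim\eta+\rho_2$ and $\rho_2\sim\eta+\rho_1$. All of \eqref{eq:Mbounds} follows at $z$. So it remains to bound $\|M\|$.

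For $\eta\ge c_0$ we use $\|M\|\le1/\Im w$. For $E\ge\lambda_+$, \eqref{eq:stieltjes} gives $|m_{\alpha c}(z)|\le|m_{\alpha c}(\lambda_+)|$, and Assumption \ref{ass:edge} then gives $\|M\|\le(\tau|w|)^{-1}$.

In the remaining region we use the standard H\"older estimate for Dyson equations (compare \cite{AjEK}). The eigenvalues of $M$ are $M_i=-(w+\sigma_i^ag_2)^{-1}$ and $M_\mu=-(w+\sigma_\mu^bg_1)^{-1}$. Consider the condition
\begin{equation}\label{eq:cond}
\Re(w+\sigma_i^ag_2)\ge c_1,\qquad \Re(w+\sigma_\mu^bg_1)\ge c_1\qquad\text{for all }i,\mu,
\end{equation}
where $c_1:=\tau\sqrt{\lambda_+}/2$. At $z=\lambda_+$ it holds with $2c_1$ in place of $c_1$. Wherever it holds, we have $\|M\|\lesssim1$ and
\[
-\Re M_i\sim-\Re M_\mu\sim1,\qquad \Im M_i\gtrsim\sigma_i^a\rho,\qquad \Im M_\mu>0 .
\]
Consequently $|\Im(M_iM_\mu)|\gtrsim\sigma_i^a\rho$. Put $\gamma_1:=\ul{\sA^2M^2}$ and $\gamma_2:=\ul{\sB^2M^2}$. By \eqref{eq:ImM}, $\ul{\sA^2M^*M}\le\rho_1/\rho_2$ and $\ul{\sB^2M^*M}\le\rho_2/\rho_1$. Hence
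\[
\Re(1-\gamma_1\gamma_2)\ge\ul{\sA^2M^*M}\cdot\ul{\sB^2M^*M}-\Re(\gamma_1\gamma_2)
=\frac2{n^2}\sum_{i,\mu}(\sigma_i^a\sigma_\mu^b)^2\big(\Im(M_iM_\mu)\big)^2\gtrsim\rho^2 .
\]
Differentiating $g_1=\ul{\sA M}$ and $g_2=\ul{\sB M}$ in $z$ gives $g_1'=\gamma_1g_2'+O(1)$ and $g_2'=\gamma_2g_1'+O(1)$. Thus $|g_\alpha'|\lesssim\rho^{-2}$. By \eqref{eq:stieltjes} we also have $|g_\alpha'|\lesssim\rho/\eta$. Together these give $|g_\alpha'|\lesssim\eta^{-2/3}$, with a constant independent of $c_0$.

Given $z$ with $|E-\lambda_+|\le c_0$ and $\eta\le c_0$, follow the polygon $\lambda_+\to\lambda_++\ii c_0\to E+\ii c_0\to z$. As long as \eqref{eq:cond} holds, $w,g_1,g_2$ move by $O(c_0^{1/3})$ in total. For small $c_0$, continuity shows that \eqref{eq:cond} holds along the whole polygon. Hence $\|M(z)\|\lesssim1$.
\end{proof}

\subsection{Proof of the local laws}\label{sec:proof}

By linearity we may take $\uu,\vv$ real. We may also assume that $|x_e|\le q$ surely. To see this, fix $\delta\in(0,\tau/4)$ and put $x_e':=x_e\mathbf 1(|x_e|\le n^\delta q)$. For every $D$,
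\[
\E|x_e-x_e'|^2\le(\E x_e^4)^{1/2}\,\PP(|x_e|>n^\delta q)^{1/2}=O(n^{-D}).
\]
So the variables $\tilde x_e:=(x_e'-\E x_e')/\sqrt{n\operatorname{Var}x_e'}$ satisfy Assumption \ref{ass:basic} with $2C_4$ in place of $C_4$, and $|\tilde x_e|\le2n^\delta q\le n^{-\tau/2}$. Moreover, $\|\tilde X-X\|\le n^{-10}$ with high probability, in which case $G$ changes by $O(n^{-8})$ in norm. As $\delta$ is arbitrary, it suffices to treat $\tilde X$.

Now fix any $\delta\in(0,1)$. We distinguish two cases.

\medskip
\noindent{\bf Case 1}: $n\eta\rho\ge n^\delta$. Sum \eqref{eq:drift} over $\xx=\yy=\ba_i$, and use $\Im\ul{\sA R}\le\rho_1(1+\theta)$. For $t<T$ this gives
\[
\big|\ul{\sA R\,\cS(R-M)R}\big|\le\rho_1(1+\ell^{-1})\,\theta/s .
\]
The same bound holds with $\sB,\rho_2$ in place of $\sA,\rho_1$. By Theorem \ref{thm:flow} with $\Gamma=\sA$ and $\Gamma=\sB$, there is a random variable $\zeta\prec(n\rho^2)^{-1}$ such that
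\[
\theta_t\le\frac\zeta{s_t}+(1+\ell^{-1})\int_{t_0}^t\frac{\theta_r}{s_r}\,\dd r\qquad\text{for all }t\le T .
\]
The Gr\"onwall factor from time $r$ to time $t$ is $(s_r/s_t)^{1+1/\ell}$. It is $O(s_r/s_t)$ because $s_r/s_t\lesssim n$. Hence
\begin{equation}\label{eq:theta}
\sup_{t\le T}s_t\theta_t\lesssim\zeta\Big(1+\int_{t_0}^1\frac{\dd r}{s_r}\Big)\prec\frac1{n\rho^2}.
\end{equation}

For $t<T$ and $\xx,\yy\in\cV$, \eqref{eq:drift} and \eqref{eq:apriori} give $|(R\,\cS(R-M)R)_{\xx\yy}|\lesssim\theta\rho/s$. By \eqref{eq:ward},
\[
\big|\ul{\Gamma R\,\cS(R-M)R}\big|\lesssim\theta\rho\,n^{-1}\|R\sD\|_\HS^2\lessapprox\theta\rho/s .
\]
By \eqref{eq:theta}, $\int_{t_0}^T(\theta_r\rho/s_r)\,\dd r\prec(n\rho s_1)^{-1}\sim(n\eta)^{-1}$. So Theorem \ref{thm:flow} yields
\begin{equation}\label{eq:atT}
|(R_T-M)_{\xx\yy}|\prec q+\Psi,\qquad |\Im(R_T-M)_{\xx\yy}|\prec q\rho+\Psi,\qquad |\ul{\Gamma(R_T-M)}|\prec\frac1{n\eta}.
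\end{equation}
In the present case $\Psi\le2n^{-\delta/2}\rho$, and \eqref{eq:theta} gives $\theta_T\prec n^{-\delta}$. Together with \eqref{eq:norm} and \eqref{eq:atT}, this shows that, with high probability, all the strict inequalities \eqref{eq:stop} hold at time $T$. By right-continuity this forces $T=1$.

Since $R_1$ has the law of $wG$, \eqref{eq:atT} proves both local laws in Case 1. It also shows that, for every deterministic real unit vector $\uu$,
\begin{equation}\label{eq:deloc}
\Im(wG)_{\uu\uu}\lesssim\rho\quad\text{with high probability.}
\end{equation}

\medskip
\noindent{\bf Case 2}: $n\eta\rho<n^\delta$. We use the usual monotonicity argument in $\eta$ (compare \cite{BK}). At $\eta=C_0$ we have $n\eta\rho\gtrsim n$. So there is a point $z_*=E+\ii\eta_*$, with $\eta<\eta_*<C_0$, at which $n\eta_*\rho_*=n^\delta$. Here a subscript $*$ denotes evaluation at $z_*$. Case 1 applies at $z_*$, and $\Psi_*\le2n^\delta/(n\eta)$.

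Write $R=(\cH-w)^{-1}$ and $R_*=(\cH-w_*)^{-1}$. The resolvent identity gives
\[
R-R_*=R_*WR_*,\qquad W:=(w-w_*)+(w-w_*)^2R,\qquad \|W\|\lesssim\eta_*^2/\eta .
\]
By Ward's identity and \eqref{eq:deloc}, $\|R_*\uu\|^2\lesssim\rho_*/\eta_*$ with high probability. The same holds for $\vv$ and for every coordinate vector. Therefore
\[
|(R-R_*)_{\uu\vv}|+|\ul{\Gamma(R-R_*)}|\prec\frac{\eta_*\rho_*}\eta=\frac{n^\delta}{n\eta}.
\]
For the deterministic part, $|x-z_*|\le(\eta_*/\eta)|x-z|$ for real $x$. So \eqref{eq:stieltjes} gives
\[
|m_{\alpha c}(z)-m_{\alpha c}(z_*)|\le\frac{\eta_*}\eta\Im m_{\alpha c}(z_*).
\]
Since $M-M_*=M(w-w_*+\cS(M)-\cS(M_*))M_*$, Lemma \ref{lem:M} yields
\[
\|M-M_*\|\lesssim\eta_*+\frac{\eta_*\rho_*}\eta\lesssim\frac{n^\delta}{n\eta}.
\]
Combining these bounds with Case 1 at $z_*$, we obtain
\[
|(G-\Pi)_{\uu\vv}|\prec q+\frac{n^\delta}{n\eta},\qquad |\ul{\Gamma(G-\Pi)}|\prec\frac{n^\delta}{n\eta}.
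\]

As $\delta$ is arbitrary, the two cases together prove (1) and (2) on all of $S(c_0,C_0,\epsilon)$. The bounds on $m_1$, $m_2$ and $m$ are the special cases $\Gamma=\sA$, $\Gamma=\sB$ and $\Gamma=(n/p)\diag(I_p,0)$. This proves Theorem \ref{thm:main}.\qed

\begin{thebibliography}{MYZ26}

\bibitem[AEK19]{AjEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261, 2019.

\bibitem[AEK17]{AEK} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger. Local law for random Gram matrices. \emph{Electron. J. Probab.} 22, 2017.

\bibitem[BK16]{BK} F.~Benaych-Georges and A.~Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

\bibitem[CH14]{CH} R.~Couillet and W.~Hachem. Analysis of the limiting spectral measure of large random matrices of the separable covariance type. \emph{Random Matrices Theory Appl.} 3, 2014.

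\bibitem[DY21]{DY} X.~Ding and F.~Yang. Spiked separable covariance matrices and principal components. \emph{Ann. Statist.} 49, 2021.

\bibitem[\'Eme89]{Emery} M.~\'Emery. On the Az\'ema martingales. In \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, 1989.

\bibitem[HKR18]{HKR} Y.~He, A.~Knowles and R.~Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171, 2018.

\bibitem[HK26]{HK} J.~Henheik and A.~Knowles. Bernoulli flow for Erd\H{o}s--R\'enyi graphs. arXiv:2609.15566.

\bibitem[HL19]{HL} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175, 2019.

\bibitem[KY17]{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.

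\bibitem[MM26]{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem[MYZ26]{MYZ} Y.~Ma, L.~Yu and W.~Zhou. Sample covariance matrices under quadratic-form concentration: an anisotropic local law and Tracy--Widom fluctuations at a random edge. arXiv:2612.24223.

\bibitem[Pas72]{Pastur} L.~A.~Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.} 10, 1972.

\bibitem[PS09]{PS} D.~Paul and J.~W.~Silverstein. No eigenvalues outside the support of the limiting empirical spectral distribution of a separable covariance matrix. \emph{J. Multivariate Anal.} 100, 2009.

\bibitem[Tro12]{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem[vdG95]{vdG} S.~van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23:1779--1801, 1995.

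\bibitem[vSW19]{vSW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24, 2019.

\bibitem[WQ26]{WQ} Z.~Wang and B.~Qin. Local laws and outlier eigenvalues for spiked separable covariance matrices. arXiv:2608.29872.

\bibitem[Yan19]{Yang} F.~Yang. Edge universality of separable covariance matrices. \emph{Electron. J. Probab.} 24, 2019.

\bibitem[Zha06]{Zhang} L.~Zhang. \emph{Spectral analysis of large dimensional random matrices}. Ph.D. thesis, National University of Singapore, 2006.

\end{thebibliography}

\end{document}
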